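# The helicity of large-scale messengers at arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the helical part of the energy-momentum tensor correlator generated by the production of particles of arbitrary spin. For massive general causal fields we construct a local, Hermitian and conserved energy-momentum tensor, and obtain its transverse traceless matrix elements in closed form for every spin and all momenta. We prove that its two helicity spectral functions coincide if and only if opposite helicities are equally populated. The state need not be Gaussian. We then give up the particular tensor, Lorentz invariance and flat space. After a short burst of pair production in an FRW background, conservation of momentum and angular momentum fixes the circular polarization of the sourced gravitational waves on large scales to be $2k\langle\sigma/p\rangle$. Here $\sigma$ and $p$ are the helicity and momentum of the particles, and the average has an explicit positive weight. This law holds for any spin and mass, is independent of non-minimal couplings, and gives the sharp bound $2sk\langle1/p\rangle$.

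## 1 Introduction

Heavy spinning particles may have been produced in the early Universe. The gravitational waves (GW) that they source can outlive them and can record a preference for one helicity. This is well understood for gauge fields [1] and for spin $\frac12$ [2,3]. For higher spin the coupling to gravity is ambiguous, and one would like to know which predictions survive the ambiguity.

Anber [4] addressed this question with Weinberg's general causal fields [5]. He argued that production from vacuum generates energy-momentum tensor correlators for any spin, and that an imbalance between left- and right-handed fields makes them helical. The tensor was postulated. The correlator was evaluated, and its positivity checked, for $s=\frac12$ and massive $s=1$. Curved space was treated for massless $s=\frac12$, and massless fields with $s\ge1$ gave singular answers.

Two later works are closest to ours. An, Qin, Xianyu and Zhang [6] computed the GW from bosons of arbitrary spin in an inflationary model with a chemical potential, keeping the dominant helicity and a selected term of the stress. Chabour, Domènech, Ganz and Tränkle [7] showed that the polarization of GW from finite-time quadratic sources falls linearly with $k$. They estimated the slope for Gaussian vector sources, up to factors from the time integrals, and also studied scalar trispectrum templates.

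In this work we obtain three results.

1. We replace the postulate of [4] by an operator that generates the Poincaré group, and evaluate its vertices for all $s$.
2. For this operator we prove that *every* helicity imbalance makes the correlator helical, even one with no net helicity.
3. For *every* conserved stress we compute the large-scale correlator and its helical part in an FRW background. This fixes the slope left open in [7], extends it to all spins, and covers massless particles.

Some ingredients are known. Conserved tensors for free massive fields of any spin go back to Fierz [8], see also [9]. Ours is built on the chiral Lagrangian of Ochirov and Skvortsov [10]. With Poincaré invariance, the universality of the vertex to first order in momentum transfer follows from the form factor constraints of [11], and it underlies the soft graviton theorems [12]. The same coupling of helicity to geometry produces the gravitational spin Hall effect [13]. We derive the part that we need without boosts, which a cosmological background breaks.

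Section 2 fixes the notation and Section 3 constructs the tensor. Section 4 derives the vertices, and Section 5 the correlators. We obtain the GW spectrum in Section 6 and discuss the scope of the results in Section 7.

## 2 Theory and formulation

### 2.1 General causal fields

We use the signature $(-,+,+,+)$ and write $\int_{\mathbf p}=\int d^3p/(2\pi)^3$. The sign $\zeta=(-1)^{2s}$ distinguishes bosons from fermions. Let $\mathbf J$ be the spin-$s$ matrices, with $J_3e_\sigma=\sigma e_\sigma$. The $(s,0)$ representation $D$ of the Lorentz group has generators
$$\mathcal T^{ij}=\varepsilon_{ijl}J_l,\qquad \mathcal T^{0i}=-iJ_i .$$
It preserves the orthogonal matrix $C_{\sigma\sigma'}=(-1)^{s-\sigma}\delta_{\sigma,-\sigma'}$, so that $D^TCD=C$. We also have $C^T=\zeta C$.

For a particle of mass $m>0$ put $E=m\cosh\eta$ and $p=m\sinh\eta$. Let $R(\hat{\mathbf p})$ rotate the third axis to $\hat{\mathbf p}$, and define
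$$U(\mathbf p)=D[R(\hat{\mathbf p})]\,e^{-\eta J_3},\qquad U(\mathbf p)e_\sigma=e^{-\eta\sigma}|\hat{\mathbf p},\sigma\rangle .\tag{2.1}$$
Here $|\hat{\mathbf p},\sigma\rangle$ is a unit eigenvector of $\hat{\mathbf p}\cdot\mathbf J$. The self-conjugate causal field is
$$\Phi(x)=\sum_\sigma\int_{\mathbf p}\frac{U(\mathbf p)}{\sqrt{2E}}\Big[e_\sigma\,a_\sigma(\mathbf p)e^{ipx}+Ce_\sigma\,a^\dagger_\sigma(\mathbf p)e^{-ipx}\Big].\tag{2.2}$$
It (anti)commutes with itself and with its adjoint at spacelike separation [5]. A charged field is a pair of such fields.

### 2.2 Helicity correlators

Let $(\hat{\mathbf e}_1,\hat{\mathbf e}_2,\hat{\mathbf k})$ be a right-handed frame, and set $\boldsymbol\epsilon=(\hat{\mathbf e}_1+i\lambda\hat{\mathbf e}_2)/\sqrt2$ with $\lambda=\pm$. Then $\boldsymbol\epsilon\times\mathbf k=i\lambda k\,\boldsymbol\epsilon$. We define
$$T_\lambda(\mathbf k,\tau)=\epsilon_i\epsilon_j\int d^3x\,e^{i\mathbf k\cdot\mathbf x}\,T_{ij},\qquad \mathcal M_\lambda(k;\tau,\tau')=\langle T_\lambda(\mathbf k,\tau)^\dagger\, T_\lambda(\mathbf k,\tau')\rangle .\tag{2.3}$$
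Correlators are taken per unit volume. In an FRW background, $\tau$ is conformal time, momenta are comoving, and $T_{ij}$ stands for $\sqrt{-g}\,T^i{}_j$. We call the correlator *helical* if $\mathcal M_+\neq\mathcal M_-$.

All states are homogeneous and isotropic, so $\langle a^\dagger a\rangle$ is diagonal in momentum and helicity. Its entries are the occupation numbers $n_\sigma(p)$. Since $T_\lambda(\mathbf k)^\dagger$ equals $T_\lambda(-\mathbf k)$ up to a phase, isotropy gives
$$\langle[T_\lambda(\mathbf k,\tau)^\dagger,T_\lambda(\mathbf k,\tau')]\rangle=\mathcal M_\lambda(k;\tau,\tau')-\mathcal M_\lambda(k;\tau',\tau).\tag{2.4}$$

## 3 The energy-momentum tensor

With $A\overleftrightarrow\partial B=A\,\partial B-\partial A\,B$, define
$$\Theta^{\mu\nu}=-\tfrac14:\!\Phi^TC\,\overleftrightarrow\partial^\mu\overleftrightarrow\partial^\nu\Phi\!:-\tfrac i4\,\partial_\rho:\!\Phi^TC\big(\mathcal T^{\mu\rho}\overleftrightarrow\partial^\nu+\mathcal T^{\nu\rho}\overleftrightarrow\partial^\mu\big)\Phi\!:\,,\qquad T^{\mu\nu}=\tfrac12\big(\Theta^{\mu\nu}+\Theta^{\mu\nu\dagger}\big).\tag{3.1}$$
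This operator is symmetric, covariant and Hermitian. It is local because it is a Wick polynomial in causal fields. It is conserved because $\partial_\mu(A\overleftrightarrow\partial^\mu B)=0$ for two solutions of the Klein–Gordon equation, and $\mathcal T^{\mu\rho}\partial_\mu\partial_\rho=0$.

It remains to identify its charges. We have $(UCe_\sigma)^TC=e_\sigma^TU^{-1}$, and the two Wick contractions are equal by the symmetry of $C$. Hence
$$\langle\mathbf p'|\Theta^{\mu\nu}(0)|\mathbf p\rangle=\frac{U(\mathbf p')^{-1}}{\sqrt{EE'}}\Big[\bar p^\mu\bar p^\nu-\frac i2q_\rho\big(\mathcal T^{\mu\rho}\bar p^\nu+\mathcal T^{\nu\rho}\bar p^\mu\big)\Big]U(\mathbf p),\tag{3.2}$$
where $\bar p=(p+p')/2$ and $q=p'-p=(\omega,\mathbf k)$. The $aa$ and $a^\dagger a^\dagger$ terms drop out of conserved charges. Setting $q=0$ shows that $\int d^3x\,\Theta^{0\mu}$ is the four-momentum.

For rotations we use a general formula. Suppose that a density $\mathcal P_i(\mathbf x)$ has the kernel $[p_i+k_jX_{ij}(\mathbf p)+O(k^2)]e^{-i\mathbf k\cdot\mathbf x}$ between the momenta $\mathbf p\pm\mathbf k/2$. Writing $\int d^3x\,x_b\,e^{-i\mathbf k\cdot\mathbf x}$ as a derivative of $\delta^3(\mathbf k)$ and integrating by parts gives
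$$\Big(\int d^3x\;\mathbf x\times\boldsymbol{\mathcal P}\Big)_a=-i(\mathbf p\times\nabla_{\mathbf p})_a-i\varepsilon_{abi}X_{ib}.\tag{3.3}$$
Only the antisymmetric part of $X$ enters, and $X_{ij}=-\frac i2\varepsilon_{ijl}S_l$ contributes $S_a$.

For $\Theta^{0i}$, between the factors $U^{-1}$ and $U$, equation (3.2) gives
$$X_{ij}=-\tfrac i2\varepsilon_{ijl}J_l-\tfrac i2\big(\mathcal T^{0j}v_i+\mathcal T^{0i}v_j\big),\qquad \mathbf v=\mathbf p/E .$$
The last term is symmetric. The charge is therefore $U^{-1}(-i\mathbf p\times\nabla+\mathbf J)U$, which is the angular momentum of the particle.

The difference between the Lorentz charges of $\Theta$ and the true generators is a tensor whose spatial components vanish in every frame. Thus it is zero. The generators are Hermitian, so $T^{\mu\nu}$ has the same charges.

## 4 Vertex operators

We denote by $V^\lambda_{\sigma'\sigma}$ the kernel of the $a^\dagger_{\sigma'}a_\sigma$ term in $T_\lambda$, and by $\widetilde V^\lambda_{\sigma'\sigma}$ the amplitude for $T_\lambda$ to create a pair.

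### 4.1 Flat space vertices: all momenta

Contract (3.2) with $\epsilon_i\epsilon_j$ and use
$$-i\epsilon_iq_\rho\mathcal T^{i\rho}=(\lambda k-\omega)\,\boldsymbol\epsilon\cdot\mathbf J .$$
By (2.1), the boosts give a factor $e^w$ with $w=\eta'\sigma'-\eta\sigma$. For $\Theta^\dagger$ the signs of $w$ and $\omega$ are reversed. Averaging the two, we find
$$V^\lambda_{\sigma'\sigma}=\frac{\boldsymbol\epsilon\cdot\mathbf p}{\sqrt{EE'}}\,\langle\hat{\mathbf p}',\sigma'|\,\boldsymbol\epsilon\cdot\mathbf p\,\cosh w+(\lambda k\cosh w-\omega\sinh w)\,\boldsymbol\epsilon\cdot\mathbf J\,|\hat{\mathbf p},\sigma\rangle ,\tag{4.1}$$
with $\mathbf p'=\mathbf p+\mathbf k$ and $\omega=E'-E$.

Choose $\hat{\mathbf e}_1$ in the plane of the momenta. Let $\theta,\theta'$ be their angles with $\mathbf k$, and put $\gamma=\theta-\theta'$ and $p_\perp=p\sin\theta$. The overlap of the spin states is the Wigner function $d=d^s_{\sigma'\sigma}(\gamma)$, and the matrix element of $J_2$ is $i\partial_\gamma d$. That of $J_1$ follows from $\hat{\mathbf e}_1\sin\gamma=\hat{\mathbf p}\cos\theta'-\hat{\mathbf p}'\cos\theta$. Therefore
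$$V^\lambda_{\sigma'\sigma}=\frac{p_\perp}{2\sqrt{EE'}}\Big\{p_\perp d\cosh w+(\lambda k\cosh w-\omega\sinh w)\Big[\frac{\sigma\cos\theta'-\sigma'\cos\theta}{\sin\gamma}\,d-\lambda\,\partial_\gamma d\Big]\Big\}.\tag{4.2}$$

To create the pair $(\mathbf p',\sigma')$, $(-\mathbf p,\sigma)$, we replace $U(\mathbf p)e_\sigma$ by $U(-\mathbf p)Ce_\sigma$. Up to a phase this is $e^{\eta\sigma}|\hat{\mathbf p},\sigma\rangle$. The adjoint term contains $C^T$ in place of $C$, and so acquires the relative sign $\zeta$. Hence, up to a phase, $\widetilde V$ is (4.2) with
$$\omega=E+E',\qquad w=\eta'\sigma'+\eta\sigma,\qquad \cosh\leftrightarrow\sinh\ \text{ if }\zeta=-1 .\tag{4.3}$$
Finally, $d^s_{-\sigma',-\sigma}=\pm d^s_{\sigma'\sigma}$ implies
$$|V^{-\lambda}_{\sigma'\sigma}|=|V^\lambda_{-\sigma',-\sigma}|,\qquad |\widetilde V^{-\lambda}_{\sigma'\sigma}|=|\widetilde V^\lambda_{-\sigma',-\sigma}| .\tag{4.4}$$

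### 4.2 Curved space vertices: any conserved stress

We now consider a much larger class of theories, defined by three assumptions.

**(A)** The excitations $a_\sigma(\mathbf p)$ carry a finite set of distinct helicities, with $|\sigma|\le s$. The Hamiltonian $H$ and the symmetric Hermitian stress $T_{ij}$ are bilinear in $a,a^\dagger$. They respect translations and rotations, and their kernels are smooth at nonzero particle momenta.

**(B)** The state at $\tau=0$ is the vacuum. During production, $0\le\tau\le\tau_0$, the kernels are arbitrary smooth functions of time. Afterwards they depend smoothly on time through $u=\Gamma\tau$, where $\Gamma$ is a small rate such as the conformal Hubble parameter. At all times they may also depend smoothly on $\Gamma$.

**(C)** After production, at $\Gamma=0$ and fixed $u$, we have $H=\sum_\sigma\int_{\mathbf p}E_\sigma(p,u)\,a^\dagger_\sigma a_\sigma$ with $E_\sigma>0$. There is a covariant bilinear momentum density $\mathcal P_i$, with smooth kernel, which generates translations and rotations and obeys $i[H,\mathcal P_i]+\partial_jT_{ij}=0$.

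The dispersion relation may depend on helicity, and the terms of order $\Gamma$ are unrestricted. In particular, no ordering of covariant derivatives has to be chosen.

In this subsection $\mathbf p$ is the mean momentum, $\theta$ is its angle with $\mathbf k$, and $\mathbf p_\pm=\mathbf p\pm\mathbf k/2$. Let $\pi_i$ and $t_{ij}$ be the $a^\dagger a$ kernels of $\mathcal P_i$ and $T_{ij}$ at $\Gamma=0$. The continuity equation reads
$$k_jt_{ij}=\big[E_{\sigma'}(p_+)-E_\sigma(p_-)\big]\pi_i,\qquad \pi_i=p_i\delta_{\sigma'\sigma}+k_jX_{ij}+O(k^2).\tag{4.5}$$

**Equal helicities.** Transport the states at $\mathbf p_\pm$ to $\hat{\mathbf p}$ by the shortest rotations. The kernels then become ordinary tensors under rotations. The antisymmetric part of $X_{ij}$ must be a multiple of $\varepsilon_{ijl}\hat p_l$. The component of (3.3) along $\hat{\mathbf p}$ equals $\sigma$, which fixes this part to be $-\frac i2\sigma\varepsilon_{ijl}\hat p_l$. The symmetric part is a combination of $\delta_{ij}$ and $\hat p_i\hat p_j$.

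The energy difference is $v\,\hat{\mathbf p}\cdot\mathbf k+O(k^3)$, where $v=v_\sigma=\partial_pE_\sigma$. At first order, (4.5) gives $t_{ij}=pv\,\hat p_i\hat p_j+O(k)$. The most general term of $t_{ij}$ linear in $\mathbf k$ is
$$(y_1\hat p_i\hat p_j+y_2\delta_{ij})\,\hat{\mathbf p}\cdot\mathbf k+y_3(\hat p_ik_j+\hat p_jk_i)+y_4\big[(\mathbf k\times\hat{\mathbf p})_i\hat p_j+(\mathbf k\times\hat{\mathbf p})_j\hat p_i\big].$$
At second order, the component of (4.5) along $\mathbf k\times\hat{\mathbf p}$ gives $y_4=-i\sigma v/2$. Using $\boldsymbol\epsilon\cdot(\mathbf k\times\hat{\mathbf p})=i\lambda k\,\boldsymbol\epsilon\cdot\hat{\mathbf p}$, we obtain
$$V^\lambda_{\sigma\sigma}=(\boldsymbol\epsilon\cdot\hat{\mathbf p})^2\big[pv+\lambda\sigma kv+y_1\,\hat{\mathbf p}\cdot\mathbf k\big]+O(k^2).$$
The coefficient $y_1$ is model dependent, but it does not distinguish the two values of $\lambda$.

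With $\hat{\mathbf e}_1$ in the plane of $\mathbf p$ and $\mathbf k$, split every kernel as $V^\lambda=V^\oplus+\lambda V^\otimes$. Here $V^\oplus=\frac12(t_{11}-t_{22})$ and $V^\otimes=it_{12}$. At $\mathbf k=0$, every equal-helicity kernel is invariant under rotations about $\hat{\mathbf p}$, so its $12$ component vanishes. This includes the pair kernels, and it uses only (A). Thus
$$\text{all equal-helicity kernels have a }\otimes\text{ part of order }k,\text{ at all times and all }\Gamma.\tag{4.6}$$
For $k=O(\Gamma)$ and $\tau\ge\tau_0$, we conclude that
$$V^\oplus_{\sigma\sigma}=\tfrac12pv\sin^2\theta+O(\Gamma),\qquad V^\otimes_{\sigma\sigma}=\frac{\sigma k}{p}\cdot\tfrac12pv\sin^2\theta+O(\Gamma^2).\tag{4.7}$$

**Unequal helicities.** For $\sigma'\ne\sigma$, the first order of (4.5) gives
$$V^\lambda_{\sigma'\sigma}=(E_{\sigma'}-E_\sigma)\,\epsilon_i\epsilon_jX_{ij}+O(\Gamma).\tag{4.8}$$

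Two remarks are in order.

1. Universality stops at this order. For $s\ge1$ we may add to (3.1) the identically conserved tensor $\partial_\rho\partial_\kappa:\!\Phi^TC\{\mathcal T^{\mu\rho},\mathcal T^{\nu\kappa}\}\Phi\!:+\,\text{h.c.}$ It leaves the charges unchanged and changes $V$ at order $k^2$.

2. The class contains massless particles of every helicity. For any dispersion relation $E(p)$, take
$$\boldsymbol\pi=\mathbf p-\tfrac i2\,\mathbf k\times\mathbf J,\qquad t_{ij}=\frac{E(p_+)-E(p_-)}{\mathbf k\cdot\mathbf p}\big(\pi_ip_j+\pi_jp_i-p_ip_j\big).$$
These kernels are smooth and obey (4.5). Their projection onto any set of helicities satisfies (A) and (C). Lorentz covariance is not required, so the Weinberg–Witten theorem [14] is no obstruction.

## 5 Structure of the energy-momentum tensor correlator

### 5.1 Flat space correlators for all spins

Consider the tensor (3.1) in a Gaussian state, such as the one left by a Bogoliubov transformation. The contractions $\langle aa\rangle$ give terms that oscillate with $\tau+\tau'$. The remaining, stationary part of $\mathcal M_\lambda$ is $\int\frac{d\omega}{2\pi}e^{-i\omega(\tau-\tau')}S_\lambda(k,\omega)$. With $n=n_\sigma(p)$ and $n'=n_{\sigma'}(p')$, Wick's theorem gives
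$$\begin{aligned}S_\lambda=2\pi\sum_{\sigma\sigma'}\int_{\mathbf p}\Big\{&|V^\lambda_{\sigma'\sigma}|^2\,n(1+\zeta n')\,\delta(\omega-E'+E)\\&+\tfrac12|\widetilde V^\lambda_{\sigma'\sigma}|^2\big[(1+\zeta n)(1+\zeta n')\,\delta(\omega-E-E')+nn'\,\delta(\omega+E+E')\big]\Big\}.\end{aligned}\tag{5.1}$$
Every term is nonnegative. Together with Sections 3 and 4.1, this proves our first result.

**Theorem 1.** *For every $s$ and $m>0$, (3.1) is a local, Hermitian, conserved tensor that generates the Poincaré group. Its vertices are (4.2) and (4.3). Its stationary correlator in a homogeneous isotropic Gaussian state is the nonnegative function (5.1).*

**The case $s=\frac12$.** For $m\to0$ and $\sigma'=-\sigma=\frac12$, we find
$$|\widetilde V^\lambda|^2=\tfrac14p_\perp^2(1+\lambda\cos\theta)(1+\lambda\cos\theta').$$
This is the angular factor obtained in [4]. Exchanging the two particles reverses $\lambda$ in this expression, so its unweighted integral is not helical. The asymmetry has to come from the occupation numbers, to which we now turn.

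### 5.2 Imbalance and helical structure

We keep the tensor (3.1) but no longer assume a Gaussian state. We only require the $n_\sigma$ to be continuous and to decrease faster than any power of $p$.

The $a^\dagger a$ terms of $T_\lambda$ have frequencies $|\omega|<k$, while the pair terms have $|\omega|>k$. The part of the commutator (2.4) with both frequencies in $(-k,k)$ is therefore a commutator of two $a^\dagger a$ terms. In any state its spectral function is
$$\rho_\lambda(k,\omega)=2\pi\sum_{\sigma\sigma'}\int_{\mathbf p}|V^\lambda_{\sigma'\sigma}|^2\big[n_\sigma(p)-n_{\sigma'}(p')\big]\,\delta(\omega-E'+E).\tag{5.2}$$

Put $\Delta_\sigma=n_\sigma-n_{-\sigma}$, regarded as a function of energy. The delta function reduces $d^3p$ to $2\pi EE'\,dE/k$. Using (4.4), we get
$$F\equiv2\pi k(\rho_+-\rho_-)=\int dE\sum_\sigma K_\sigma\Delta_\sigma(E)-\int dE'\sum_{\sigma'}K'_{\sigma'}\Delta_{\sigma'}(E'),\tag{5.3}$$
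where $K_\sigma=EE'\sum_{\sigma'}|V^+_{\sigma'\sigma}|^2$ and $K'_{\sigma'}=EE'\sum_\sigma|V^+_{\sigma'\sigma}|^2$. Clearly $\Delta=0$ implies $F=0$. We prove the converse in four steps.

**Kinematics.** Write
$$k=Q\cosh\phi,\qquad\omega=Q\sinh\phi,\qquad Q=2m\sinh\tfrac\xi2,\qquad b=\tanh\phi .$$
The integration range is parametrized by $y\ge1$:
$$E,\,E'=m\big(y\cosh\tfrac\xi2\cosh\phi\mp\sinh\tfrac\xi2\sinh\phi\big),\qquad p_\perp^2=m^2\cosh^2\tfrac\xi2\,(y^2-1).\tag{5.4}$$
Fix $\xi>0$ and $\eta_0>0$, and restrict to $\eta\equiv\phi-\xi/2\ge\eta_0$. At $y=1$ both momenta are parallel to $\mathbf k$, with rapidities $\eta$ and $\eta+\xi$.

**Bounds on the kernels.** Boost along $\mathbf k$ to the frame where $\omega=0$. This leaves $\boldsymbol\epsilon$ unchanged. In the canonical spin basis of that frame, $\sqrt{EE'}\,V^+$ is a matrix $A$ that depends only on $\xi$ and $\mathbf p_\perp$. By (3.2), it is smooth with polynomially bounded derivatives.

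We have $K_\sigma=\operatorname{tr}(\Pi_\sigma A^\dagger A)$, where the helicity projector $\Pi_\sigma$ is a polynomial in $\hat{\mathbf n}\cdot\mathbf J$. To obtain $\hat{\mathbf n}$, boost $(1,0,0,-b)$ to the rest frame of the particle, reverse its spatial part, and divide by its length. This length is
$$\frac{p}{m\cosh\phi}\ge\frac{\sinh\eta}{\cosh(\eta+\xi/2)},$$
which is bounded away from zero for $\eta\ge\eta_0$.

Thus $K_\sigma$ is smooth in $(\mathbf p_\perp,b)$ and invariant under rotations of $\mathbf p_\perp$. It is therefore smooth in $(y,b)$, and its derivatives grow at most polynomially in $y$, uniformly in $b$. The same holds for $K'$. At fixed $E$ or $E'$, respectively,
$$\partial_\phi y=\pm\tanh\tfrac\xi2-by,\qquad\partial_\phi b=1-b^2 .$$
Hence the first two $\phi$-derivatives of $K$ and $K'$ are bounded by a constant times $y^{r_0}$, for some $r_0$.

**The collinear edge.** Both kernels vanish at $y=1$, because of the factor $\boldsymbol\epsilon\cdot\mathbf p$ in (4.1). The leading term there has $\sigma'=\sigma+1$ and $w=\phi+\xi(\sigma+\frac12)$, so that
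$$k\cosh w-\omega\sinh w=Q\cosh\big(\xi(\sigma+\tfrac12)\big).$$
It follows that $\sum_\sigma\partial_yK_\sigma|_{y=1}\Delta_\sigma$ is a positive function of $\xi$ times
$$L_\xi\Delta=\sum_\sigma c_\sigma\cosh^2\!\big(\xi(\sigma+\tfrac12)\big)\Delta_\sigma,\qquad c_\sigma=(s-\sigma)(s+\sigma+1).\tag{5.5}$$

Suppose that a vector with $\Delta_{-\sigma}=-\Delta_\sigma$ has $L_\xi\Delta=0$ for all $\xi>0$. The functions $\cosh^2(j\xi)$ with distinct $j\ge0$ are linearly independent. The terms $\sigma$ and $-\sigma-1$ have the same coefficient, which is nonzero for $-s\le\sigma\le s-1$. Pairing them gives $\Delta_\sigma=\Delta_{\sigma+1}$ for $0\le\sigma\le s-1$.

For integer $s$ we have $\Delta_0=0$. For half-integer $s$, the unpaired term $\sigma=-\frac12$ gives $\Delta_{\pm1/2}=0$. In both cases $\Delta=0$. We can therefore choose finitely many $\xi_j>0$ such that
$$|\Delta|\le\text{const}\cdot\max_j|L_{\xi_j}\Delta|\tag{5.6}$$
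for all such vectors.

**Uniqueness.** Assume $F=0$ and differentiate (5.3) twice in $\phi$. The first derivative produces no boundary term. The second produces, from the first integral,
$$m\sinh\eta\,\big(b-\tanh\tfrac\xi2\big)\sum_\sigma\partial_yK_\sigma\big|_{y=1}\Delta_\sigma(E_0),\qquad E_0=m\cosh\eta .$$
After division by $\cosh\phi$, the prefactor is bounded away from zero. In the remaining integrals, $dE=dE'=m\cosh\frac\xi2\cosh\phi\,dy$. Hence
$$|L_\xi\Delta(E_0)|\le\text{const}\cdot\Big[|\Delta(E'(1))|+\int_1^\infty dy\,y^{r_0}\big(|\Delta(E(y))|+|\Delta(E'(y))|\big)\Big].$$

By (5.4), $E'(1)\ge E_0\cosh\xi$ and $E'(y)\ge E(y)\ge yE_0$. Define
$$\|\Delta\|_r=\sup_{E\ge m\cosh\eta_0}E^r|\Delta(E)|,$$
which is finite for every $r$. Applying the last inequality at each $\xi_j$ and using (5.6), we find for $r>r_0+1$
$$\|\Delta\|_r\le\text{const}\cdot\Big[\max_j(\cosh\xi_j)^{-r}+\frac2{r-r_0-1}\Big]\|\Delta\|_r .$$
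The constant does not depend on $r$. Taking $r$ large gives $\|\Delta\|_r=0$. Since $\eta_0$ was arbitrary, $\Delta$ vanishes identically. This is our second result.

**Theorem 2.** *Consider the tensor (3.1), for any $s$, in any homogeneous isotropic state with continuous and rapidly decreasing occupation numbers. Then $\rho_+=\rho_-$ for all $|\omega|<k$ if and only if $n_\sigma(p)=n_{-\sigma}(p)$ for all $\sigma$ and $p$. By (2.4), every imbalance makes the correlator helical.*

### 5.3 Large-scale correlators in curved space

We now take any theory obeying (A)–(C). For a smooth function $g$ on $[0,u_1]$, define
$$O_\lambda=\int_0^{u_1/\Gamma}d\tau\,g(\Gamma\tau)\,T_\lambda(\mathbf k,\tau).$$
Acting on the initial vacuum, $O_\lambda$ creates a pair with momenta $\mathbf p_+$ and $-\mathbf p_-$. Let $B^\lambda_{\sigma'\sigma}=B^\oplus_{\sigma'\sigma}+\lambda B^\otimes_{\sigma'\sigma}$ be its amplitude. The contribution of a band of momenta to $\langle O_\lambda^\dagger O_\lambda\rangle$ is
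$$N_\lambda=\tfrac12\sum_{\sigma\sigma'}\int_{\mathbf p}|B^\lambda_{\sigma'\sigma}|^2,\qquad 0<p_a\le p\le p_b<\infty .\tag{5.7}$$
The band is arbitrary but fixed. We let $\Gamma\to0$ at fixed $k/\Gamma$ and $u_1$. All estimates below are uniform on the band.

**Evolution.** Rotational invariance makes $H$ diagonal in helicity, so that
$$a_\sigma(\mathbf p,\tau)=\alpha_\sigma\,a^{\rm in}_\sigma(\mathbf p)+\beta_\sigma\,a^{{\rm in}\dagger}_\sigma(-\mathbf p).$$
Let $\alpha^0_\sigma,\beta^0_\sigma$ be the coefficients at $\tau=\tau_0$ and $\Gamma=0$, and put $n_\sigma=|\beta^0_\sigma|^2$. The canonical relations give
$$|\alpha^0_\sigma|^2=1+\zeta n_\sigma,\qquad \alpha^{0*}_\sigma\beta^0_\sigma(-\mathbf p)=\zeta\,\alpha^{0*}_\sigma\beta^0_\sigma(\mathbf p).\tag{5.8}$$

After production, the evolution matrix of $(a_\sigma,a_\sigma^\dagger)$ is $\operatorname{diag}(E_\sigma,-E_\sigma)+O(\Gamma)$. Since $E_\sigma>0$, a transformation within $O(\Gamma)$ of the identity removes its off-diagonal entries up to $O(\Gamma^2)$. This remainder acts for a time $O(1/\Gamma)$. Therefore
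$$(\alpha_\sigma,\beta_\sigma)=(\alpha^0_\sigma,\beta^0_\sigma)\,e^{-i\vartheta_\sigma}+O(\Gamma),\qquad\vartheta_\sigma=\int_{\tau_0}^\tau d\tau'\,\big(E_\sigma+\Gamma E^{(1)}_\sigma\big),\tag{5.9}$$
with $E^{(1)}_\sigma(p,u)$ real and smooth. In particular,
$$\vartheta_\sigma(p_+)-\vartheta_\sigma(p_-)=k\ell_\sigma\cos\theta+O(\Gamma),\qquad\ell_\sigma(p,\tau)=\int_0^\tau d\tau'\,v_\sigma(p,\Gamma\tau').$$

**The amplitude.** There are four kinds of contributions to $B$.

1. *The production era.* It lasts for a time $O(1)$ and contributes $O(1)$. By (4.6), its contribution to $B^\otimes_{\sigma\sigma}$ is $O(\Gamma)$.

2. *The pair kernels after production.* They carry the phases $e^{\pm i(\vartheta_\sigma+\vartheta_{\sigma'})}$, whose frequencies are bounded away from zero. Integration by parts gives $O(1)$, and the error in (5.9) also integrates to $O(1)$. By (4.6), the contribution to $B^\otimes_{\sigma\sigma}$ is again $O(\Gamma)$.

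3. *The $a^\dagger a$ kernel with $\sigma'\neq\sigma$.* Its phase has frequency $E_{\sigma'}-E_\sigma+O(\Gamma)$. By (4.8), the integrand is the time derivative of a bounded function, plus $O(\Gamma)$. It contributes $O(1)$, even if the two energies coincide or cross.

4. *The $a^\dagger a$ kernel with $\sigma'=\sigma$.* It contributes $\int d\tau\,g\,V^\lambda_{\sigma\sigma}\,\alpha^*_\sigma(\mathbf p_+)\beta_\sigma(\mathbf p_-)$, plus $\zeta$ times the same expression with $\mathbf p\to-\mathbf p$. By (5.8), the two terms add with phases $e^{\pm ik\ell_\sigma\cos\theta}$.

A smooth change of phase convention multiplies $V^\oplus_{\sigma\sigma}$ and $V^\otimes_{\sigma\sigma}$ by a common factor $1+O(k)$, so (4.7) is unaffected by it. Inserting (4.7) and (5.9) in the fourth contribution, we obtain
$$B^\oplus_{\sigma\sigma}=\mathcal B_\sigma+O(1),\qquad B^\otimes_{\sigma\sigma}=\frac{\sigma k}{p}\,\mathcal B_\sigma+O(\Gamma),\qquad B^\lambda_{\sigma'\sigma}=O(1)\quad(\sigma'\ne\sigma),$$
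where
$$\mathcal B_\sigma=\alpha^{0*}_\sigma\beta^0_\sigma\;p\sin^2\theta\int_0^{u_1/\Gamma}d\tau\,g\,v_\sigma\cos(k\ell_\sigma\cos\theta)=O(\Gamma^{-1}).$$

Now $|B^+|^2-|B^-|^2=4\operatorname{Re}(B^{\oplus*}B^\otimes)$. The leading helical term thus involves only the leading terms of $B^\oplus$ and $B^\otimes$, and both are universal. Substituting into (5.7) gives our third result.

**Theorem 3.** *In any theory obeying (A)–(C), as $\Gamma\to0$ at fixed $k/\Gamma$,*
$$N_++N_-=\sum_\sigma\int_{\mathbf p}W_\sigma+O(\Gamma^{-1}),\qquad N_+-N_-=2k\sum_\sigma\int_{\mathbf p}\frac\sigma p\,W_\sigma+O(1).\tag{5.10}$$
*The weight is nonnegative, scales as $\Gamma^{-2}$, and is given by*
$$W_\sigma=n_\sigma(1+\zeta n_\sigma)\,p^2\sin^4\theta\;\Big|\int_0^{u_1/\Gamma}d\tau\,g\,v_\sigma\cos(k\ell_\sigma\cos\theta)\Big|^2 .\tag{5.11}$$

Two consequences follow, both valid for every stress in this class.

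1. **The correlator does not vanish.** Suppose that $g\not\equiv0$, and that some mode in the band has $n_\sigma(1+\zeta n_\sigma)\ne0$ and $v_\sigma>0$ throughout. If the time integral in (5.11) vanished for all $\theta$, then $\int d\ell\,g\,\ell^{2j}=0$ for all $j\geq 0$. The Weierstrass theorem would force $g=0$. Hence the leading term of $N_++N_-$ is strictly positive.

2. **The helical part measures the helicity spectrum.** Take a static background after production, with a common velocity $v(p)$ that is positive and strictly increasing. Put $f(p)=\sum_\sigma\sigma n_\sigma(1+\zeta n_\sigma)$. As $g$ varies, the leading term of $N_+-N_-$ determines
$$\int dp\,p^3v^2f(p)\int_{-1}^1dc\,(1-c^2)^2\cos(kv\tau c)\cos(kv\tau'c).$$
Setting $\tau'=0$ and expanding in $\tau$ gives all the moments $\int dp\,p^3f\,v^{2j+2}$. By the Weierstrass theorem, they determine $f$ on the band.

## 6 The gravitational wave spectrum

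Write the spatial metric as $a^2(\delta_{ij}+h_{ij})$, with a smooth scale factor $a=a(\Gamma\tau)>0$. The helicity modes obey
$$\big(\partial_\tau^2+2\mathcal H\partial_\tau+k^2\big)h_\lambda=\frac{2}{m_p^2a^2}\,T_\lambda^\dagger ,$$
where $\mathcal H=\partial_\tau a/a$. The sourced solution is
$$h_\lambda(\tau)=\frac2{m_p^2}\int_0^\tau d\tau'\,\frac{G_k(\tau,\tau')}{a^2(\tau')}\,T_\lambda^\dagger(\tau').$$

At fixed $k/\Gamma$, the retarded Green's function $G_k$ is $\Gamma^{-1}$ times a smooth real function of $\Gamma\tau$ and $\Gamma\tau'$. Theorem 3 therefore applies, with $u_1=\Gamma\tau$. Let $W_\sigma$ now denote (5.11) with $g=G_k/a^2$, and let $P_\lambda=k^3\langle|h_\lambda|^2\rangle/2\pi^2$ be the spectrum sourced by the band. Whenever the leading term is nonzero,
$$P_++P_-=\frac{2k^3}{\pi^2m_p^4}\sum_\sigma\int_{\mathbf p}W_\sigma\;\big[1+O(\Gamma)\big],\tag{6.1}$$
and
$$\boxed{\;\chi(k)\equiv\frac{P_+-P_-}{P_++P_-}=2k\Big\langle\frac\sigma p\Big\rangle+O(\Gamma^2)\;}\tag{6.2}$$
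where the average is taken with the weight $W_\sigma$.

The ratio $k/\mathcal H$ may have any fixed value, so (6.2) holds on both sides of horizon crossing. The mass, the expansion history and the production mechanism enter only through the weight. Since the weight is nonnegative,
$$|\chi(k)|\le2sk\,\langle1/p\rangle+O(\Gamma^2).\tag{6.3}$$
The bound is attained when only $\sigma=s$, or only $\sigma=-s$, is populated.

For a single helicity produced in a narrow band around $p_*$, the weight cancels and
$$\chi\simeq2\sigma k/p_* .$$
If $p_*$ is known, the slope of the polarization measures the helicity. For a mixture of helicities it gives a lower bound on the spin.

As a check, the standard amplitude for two photons of positive helicity contains the factor $(1+\lambda\cos\theta_1)(1+\lambda\cos\theta_2)$, where $\theta_{1,2}$ are their angles with $\mathbf k$ [1,7]. At small $k$ this becomes $\sin^2\theta\,(1+\lambda k/p)$, in agreement with (4.7) at $\sigma=1$.

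The vector estimate of [7] also contains a term that mixes the two helicities, which is present for a generic quadratic source. It has no counterpart in (6.2). For a conserved stress, (4.8) makes the corresponding contribution a total time derivative at leading order.

## 7 Discussion

The two claims of [4], that production generates a correlator and that imbalance makes it helical, now have precise forms that hold for every spin. The chiral structure of (3.1) reduces the spin algebra to one Wigner function. The collinear edge of phase space separates the helicities and makes every imbalance visible. On large scales the choice of tensor drops out, and each helicity acts as a scalar source rescaled by $1+\lambda\sigma k/p$.

The results have definite limits. Theorem 2 is proved for the tensor (3.1). For other tensors we have established only the large-scale statements of Section 5.3.

Theorem 3 assumes quadratic dynamics, and a production time that is short compared with the wavelength and the Hubble time. It does not cover continuous production during inflation. Nor does it cover interactions that generate a parity-odd four-point function, which can polarize the waves even for scalars [7]. It concerns a fixed band of momenta, and we have not treated the ultraviolet renormalization of the vacuum contribution. As in [4], we have computed the sourced part of the GW spectrum.

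Finally, we have not constructed a nonlinear coupling of higher spins to gravity. What we have shown is that any such coupling obeying (A)–(C) predicts the polarization (6.2).
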